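\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\av}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\begin{document}

\title{Anomalous exponents and absence of a quasiparticle pole in a graphene sheet at any coupling.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a neutral graphene sheet coupled to the quantized electromagnetic field, without expanding in the charge. We prove that the gauge invariant electron propagator $G$ and the spin correlation function $S$ obey $|G|^2\le C_\alpha\, d^{-2\alpha/\pi}|S|$ at space-time distance $d$, where $\alpha$ is the fine structure constant. Their decay exponents therefore cannot both take the free Dirac values. We also prove that the spectral weight in a narrow window around any Dirac cone is bounded by a power of the relative width of the window, uniformly as the Fermi point is approached. The quasiparticle residue thus vanishes. Both results hold for every nonzero charge, every hopping and every on-site repulsion. Their bearing on fullerenes is discussed.
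\end{abstract}

\maketitle

\section{Introduction.}

A neutral graphite plane has a vanishing density of states at the Fermi level, and so it lacks a screening length. The long range electromagnetic interaction should then matter at all scales, both in the plane and in large fullerene cages. Gonz\'alez, Guinea and Vozmediano studied it by the renormalization group \cite{GGV93,GGV94}. They found that the Fermi velocity grows towards that of light and that the propagator acquires an anomalous exponent. They concluded that the quasiparticle pole disappears, as it does in a Luttinger liquid.

The exponent has since been calculated to two loops at the Lorentz invariant fixed point \cite{KT}. Giuliani, Mastropietro and Porta \cite{GMP} extended the analysis to the honeycomb lattice and to all orders in the charge. Their series have factorially bounded coefficients, and are not shown to be summable. These calculations use covariant gauges, where the exponent of the propagator depends on the gauge parameter \cite{LKF}. The range and the retardation of the interaction are both important. Weak short range forces provably leave the pole intact \cite{GM}, and an instantaneous Coulomb force is found to flow to the free fixed point \cite{GGV99}. We know of no proof of either the anomalous exponents or the loss of the pole beyond perturbation theory.

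For a charge moving in the vacuum, soft photons are known to forbid an exactly sharp dispersion relation \cite{BN,FMS,Buchholz,HH}. Buchholz's argument \cite{Buchholz}, which rests on Gauss' law, is the closest to one of ours. Such results do not settle the present question. Even in a Fermi liquid the peak has a width away from the Fermi level, and the issue is whether it becomes sharp as that level is approached. This requires a bound that is uniform in scale and independent of the screening by the sheet.

Here we obtain two bounds of this kind, at arbitrary coupling. Both use the fact that the field outside the sheet is free, whatever the electrons do. Several tools are borrowed. These are the positivity of the half filled model \cite{Lieb,KK}, the Schwarz inequality between fermion and meson propagators \cite{Weingarten,LT}, and complex shifts of the integration variables \cite{MS,KomaT}. Our trial field is a retarded, perfectly conducting analogue of the spreading charge of Levitov and Shytov \cite{LS}. The explicit exponent inequality and the iteration over scales are, to our knowledge, new.

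The next section defines the model and states the results. Section III derives the inequality between exponents. Section IV follows the spectral weight from scale to scale and proves that the residue vanishes. The last section describes what carries over to fullerenes, and what remains unproved.

\section{The model.}

We set $\hbar$, the velocity of light and the C--C distance equal to one, and write $\alpha=e^2/4\pi$ with $e>0$. A honeycomb lattice of $N\times N$ cells lies in the plane $z=0$ of a periodic box of height $N$. The charge at site $r$ is $eQ_r$, with $Q_r=n_{r\uparrow}+n_{r\downarrow}-1$. It is spread with a smooth radial density $\sigma$, of unit integral and supported in the unit ball. All charges and currents therefore lie in the slab $|z|\le1$.

Let $\cE_r$ be the Coulomb field of the charge $e\sigma(\cdot-r)$ on a uniform compensating background. Let $j_{rr'}$ be the unit current along the bond from $r'$ to $r$, smeared with $\sigma$. For vector fields we write $A(f)=\langle A,f\rangle=\int A\cdot f\,d^3y$. In the Coulomb gauge, with the uniform mode omitted, the Hamiltonian is
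\begin{align}
H&=\tfrac12\int (E^2+B^2)\,d^3y+\tfrac U2\sum_r Q_r^2+H_t,
\qquad E=E_\perp+\sum_rQ_r\cE_r,\label{H}\\
H_t&=-t\sum_{r,r',\,{\rm spin}}\psi_r^\dagger\psi_{r'}\,e^{ieA(j_{rr'})}.
\end{align}
The sum runs over ordered pairs of neighbors, $t$ is real and $U\ge0$. This is the model of \cite{GMP}, with a cutoff that is local in space and an optional Hubbard term. It is the lattice form of the retarded model of \cite{GGV93}. The operator $\psi_r^\dagger$ creates an electron together with its Coulomb field, so it is Dirac's gauge invariant electron operator \cite{Dirac}.

$H$ is a bounded perturbation of the free field in a box, and $e^{-\beta H}$ has a finite trace. We subtract the ground state energy, so that $H\ge0$. Averages are taken in the zero temperature limit of the Gibbs state. This is a mixture of ground states $\Omega$ of definite crystal momentum, and in each of them we measure the crystal momentum $P$ from that of $\Omega$. The limit $N\to\infty$ is taken last, along any subsequence on which the correlation functions converge. Nothing is assumed about the phase of the system. The letters $c,C$ denote positive absolute constants, which may change from line to line.

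With $S_r^+=\psi_{r\uparrow}^\dagger\psi_{r\downarrow}$ and $\tau\ge0$, define
\begin{equation}
G(r',r;\tau)=\langle\psi_{r'\uparrow}e^{-\tau H}\psi^\dagger_{r\uparrow}\rangle,\qquad
S(r',r;\tau)=\langle S^-_{r'}e^{-\tau H}S^+_r\rangle ,
\end{equation}
and let $d=\max(1,\tau,|r-r'|)$.

\medskip\noindent{\bf Theorem 1.} {\it For all $e$, $t$ and $U\ge0$, in the limit $N\to\infty$,
\begin{equation}
|G(r',r;\tau)|^2\le e^{C\alpha}\,d^{-2\alpha/\pi}\,|S(r',r;\tau)|.\label{thm1}
\end{equation}
In particular, suppose that $|S|=O(d^{-4+\xi})$, and that $d^{2+g}|G|$ does not tend to zero as $d\to\infty$. Then}
\begin{equation}
g+\tfrac12\xi\ \ge\ \alpha/\pi .\label{exp}
\end{equation}

Free Dirac fermions have $g=\xi=0$ and $|G|^2=|S|$. A propagator that decays as $\tau^{-2-g}$ corresponds to a local density of states $\omega^{1+g}$.

For the second result, let $\mu$ be the joint spectral measure of $(H,P)$ in the vector $\psi^\dagger_{r\uparrow}\Omega$, summed over the two sites of a cell and averaged over $\Omega$. This is the spectral function for adding an electron. Charge conjugation gives the same measure for removing one. Given a point $p_0$ of the Brillouin zone and a dispersion $\epsilon(k)$, set
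\begin{equation}
Z(\lambda,\eta)=\lambda^{-2}\,\mu\{(\omega,p_0+k):\ |k|<\lambda,\ |\omega-\epsilon(k)|<\eta\lambda\},
\qquad 0<\lambda,\eta\le1 .
\end{equation}
A quasiparticle pole of residue $Z_0$ at the Fermi point $p_0$ is a peak whose weight tends to $Z_0$, and whose width and distance from $\epsilon(k)$ are $o(|k|)$. It would give $\liminf_{\lambda\to0}Z(\lambda,\eta)\ge cZ_0$ for every $\eta$.

\medskip\noindent{\bf Theorem 2.} {\it There is an absolute constant $\kappa>0$ such that the following holds in the limit $N\to\infty$, for all $e>0$, $t$, $U\ge0$ and $p_0$. If $\epsilon(k)=v|k|$ with $v>0$, then
\begin{equation}
\sup_\lambda Z(\lambda,\eta)\le C_{e,v}\,\eta^{\,b},\qquad b=\kappa\min(1,e^2)\min(1,v^2).\label{thm2}
\end{equation}
More generally, let $\epsilon$ be positively homogeneous of degree one and $C^1$ away from $k=0$. Then $\sup_\lambda Z(\lambda,\eta)\to0$ as $\eta\to0$. Hence $Z_0=0$.}

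\medskip
The second statement covers anisotropic cones. With $\epsilon=0$ it also covers branches that are flatter than linear.

Gauge invariance enters the proofs through one identity. Call a real smooth vector field $f$ {\it admissible} if it has zero mean and vanishes on the slab. Write $f=f_\perp+f_\parallel$ and $\theta_r=\langle f,\cE_r\rangle$. We have $\langle f,j_{rr'}\rangle=0$, and the longitudinal part of $ej_{rr'}$ is $\cE_{r'}-\cE_r$. Therefore
\begin{equation}
e\langle f_\perp,j_{rr'}\rangle=\theta_r-\theta_{r'} .\label{gauge}
\end{equation}
Since $[E_\perp(f),A(j)]=i\langle f_\perp,j\rangle$, it follows that
\begin{equation}
[E(f),H_t]=0,\qquad E(f)\,\psi_r^\dagger=\psi_r^\dagger\,(E(f)+\theta_r).\label{gauss}
\end{equation}

\section{Calculation of the anomalous exponent.}

{\it Positivity.} We apply Trotter's formula and a Hubbard--Stratonovich transformation of the terms quadratic in $Q_r$. Traces then become Gaussian averages $\av$ with action
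\begin{equation}
\tfrac12\int_0^\beta ds\,\Big(\|\partial_sA\|^2+\|\curl A\|^2+\|W\|^2+\sum_rw_r^2\Big).
\end{equation}
Here $A$ is transverse and periodic in $s$, $W$ is longitudinal, and the $w_r$ are real. The electrons evolve with the propagator $V(s,s')$ generated, in the Stratonovich sense, by
\begin{equation}
-H_t(A(s))+i\sum_r\big(\langle W(s),\cE_r\rangle+\sqrt U\,w_r(s)\big)Q_r .
\end{equation}
It is bounded uniformly in the fields.

Splitting $Q_r=(n_{r\uparrow}-\frac12)+(n_{r\downarrow}-\frac12)$ factorizes $V$ over the two spins. Make the substitution $\psi_{r\downarrow}\to\pm\psi_{r\downarrow}^\dagger$, with opposite signs on the two sublattices. In the occupation number basis, the down factor becomes the complex conjugate of the up factor. Let $\psi^\dagger(h)=\sum_rh_r\psi^\dagger_{r\uparrow}$, and define the up spin traces
\begin{equation}
\cT={\rm tr}\,V(\beta,0),\qquad
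\cT(h',h)={\rm tr}\,[V(\beta,\tau)\psi(h')V(\tau,0)\psi^\dagger(h)] .
\end{equation}
The partition function is proportional to $\av|\cT|^2$, and the propagator between two orbitals is
\begin{equation}
G(h',h;\tau)=\av[\overline{\cT}\,\cT(h',h)]\,/\,\av|\cT|^2 .
\end{equation}
We also need
\begin{equation}
\mathcal S(h',h)=\av|\cT(h',h)|^2\,/\,\av|\cT|^2 .
\end{equation}
Up to a sign, this is the correlation function of two spin flip operators, whose norms are at most $\|h\|^2$ and $\|h'\|^2$. As $\beta\to\infty$ it is therefore at most $\|h\|^2\|h'\|^2$. For single sites it tends to $|S(r',r;\tau)|$.

{\it Shift of the fields.} Let $f(s)$ be admissible at each $s$, smooth and compactly supported in $s$, and extended periodically for large $\beta$. For real $a$, shift
\begin{equation}
A\to A+af_\perp,\qquad W\to W+a\,\partial_sf_\parallel .
\end{equation}
The Gaussian weight changes by the factor $\exp(-aJ-a^2\|f\|_*^2/2)$. Here $J$ is a real Gaussian variable, and
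\begin{equation}
\|f\|_*^2=\int ds\,\big(\|\partial_sf\|^2+\|\curl f\|^2\big).
\end{equation}
By (\ref{gauge}), the electrons see this shift as a gauge transformation:
\begin{equation}
V(s,s')\to e^{ia\sum\theta_r(s)Q_r}\,V(s,s')\,e^{-ia\sum\theta_r(s')Q_r}.
\end{equation}
Thus $\cT$ is unchanged, while the $(r',r)$ term of $\cT(h',h)$ is multiplied by $\exp ia(\theta_{r'}(\tau)-\theta_r(0))$. The resulting identity for $G$ is entire in $a$. We put $a=-i$ and use the Schwarz inequality, which gives
\begin{equation}
|G(h',h;\tau)|\le e^{\|f\|_*^2/2}\ \mathcal S\big(h'e^{\theta(\tau)},\,he^{-\theta(0)}\big)^{1/2}.\label{var}
\end{equation}
For a fixed compactly supported $f$ we now let $\beta\to\infty$ and then $N\to\infty$. The $\theta_r$ tend to their values in infinite space.

{\it Choice of the shift.} Let $h$ and $h'$ be supported in discs of radius $L\ge1$ around $r$ and $r'$. We take $d>L$; otherwise $f=0$ gives the bounds below. For $z>1$ we expand $f$ in the modes of a half space bounded by a perfect conductor:
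\begin{equation}
f=\int dm\ u(s,q,k_z)\,e^{iq\cdot x}\,
\frac{|q|\cos k_z(z-1)\,\hat z-ik_z\sin k_z(z-1)\,\hat q}{k},
\qquad dm=\frac{d^2q\,dk_z}{2\pi^3}.
\end{equation}
Here $k_z>0$ and $k^2=q^2+k_z^2$. For $z<-1$ we take the mirror image.

These modes are orthonormal and have no divergence in $z>1$. The potential of a unit of charge at $z=1$ has Fourier transform $e\,e^{-|q|}/2|q|$. Integrating by parts and adding the two half spaces, we find
\begin{equation}
\theta_{r_1}(s)=e\int dm\,\frac{u}{k}\,e^{-|q|+iq\cdot r_1},\qquad
\|f\|_*^2=2\int ds\,dm\,\big(|\partial_su|^2+k^2|u|^2\big).
\end{equation}
We choose
\begin{equation}
u=\frac{e}{4k^2}\Big(e^{-iq\cdot r-k|s|}-e^{-iq\cdot r'-k|s-\tau|}\Big)
\quad\hbox{for } 1/d<k<1/L,
\end{equation}
and $u=0$ otherwise. Then $\frac12\|f\|_*^2=\Gamma$, where
\begin{align}
\Gamma&=\frac{e^2}{4}\int_{1/d<k<1/L}\frac{dm}{k^3}\big(1-e^{-k\tau}\cos q\cdot(r-r')\big)\nonumber\\
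&=\frac\alpha\pi\int_{1/d}^{1/L}\frac{dk}{k}\Big(1-e^{-k\tau}\frac{\sin k|r-r'|}{k|r-r'|}\Big)
=\frac\alpha\pi\log\frac dL+O(\alpha).
\end{align}
For $r_1$ in the support of $h$ we have $|e^{-|q|+iq\cdot(r_1-r)}-1|\le2kL$, and similarly for $r_1'$ in the support of $h'$. Hence
\begin{equation}
\theta_{r_1}(0)-\theta_{r_1'}(\tau)=2\Gamma+O(\alpha).
\end{equation}

This $f$ is not smooth or compactly supported, but it can be approximated by fields that are. Its tangential part vanishes at $|z|=1$. After extension by zero, $f$, $\partial_sf$ and $\curl f$ are therefore square integrable over space-time. We move each half away from the slab, mollify it and cut it off. We then remove the mean with a wide bump lying outside the slab. Each step changes these three norms, and hence the $\theta_r(s)$, by an arbitrarily small amount. So (\ref{var}) applies to $f$.

For single sites and $L=1$, the exponent in (\ref{var}) is $\Gamma-2\Gamma+O(\alpha)$. This proves (\ref{thm1}), and (\ref{exp}) follows at once. For a normalized orbital $h'=h$ we obtain in the same way
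\begin{equation}
G(h,h;\tau)\le e^{C\alpha}(L/\tau)^{\alpha/\pi}.\label{packet}
\end{equation}

{\it Wave packets.} Put the origin at a site and let $L=1/\Delta$, with $\Delta\le1$. Take $h_x\propto e^{ip_0\cdot x}$ on the sites of that sublattice with $|x|\le L$, normalized to one. Then
\begin{equation}
\psi^\dagger(h)\Omega=\hat h(P)\,\psi_0^\dagger\Omega,\qquad
|\hat h(p)|^2\ge c\Delta^{-2}\quad\hbox{for }|p-p_0|\le\Delta .\label{h}
\end{equation}
We use (\ref{packet}) with $\tau=1/\nu$ on both sublattices. This gives a Coulomb pseudogap at every scale:
\begin{equation}
\mu\{|p-p_0|\le\Delta,\ \omega\le\nu\}\le Ce^{C\alpha}\,\Delta^2(\nu/\Delta)^{\alpha/\pi}.\label{gap}
\end{equation}

{\it Stability.} The next section needs one more consequence of positivity, of the type found in \cite{KK}. For admissible $f$, real $a$ and every $N$,
\begin{equation}
H\ \ge\ aE(f)-\tfrac12a^2\|f\|^2 .\label{stab}
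\end{equation}
To prove it, note that $H-aE(f)+\frac12a^2\|f\|^2$ is $H$ with $E$ replaced by $E-af$. The transverse part of this shift is removed by the unitary operator $e^{iaA(f_\perp)}$. The longitudinal part inserts the phase $\exp(-ia\int\langle W,f_\parallel\rangle ds)$ into $\av|\cT|^2$. The partition function therefore cannot increase, and (\ref{stab}) follows as $\beta\to\infty$.

\section{Flow of the spectral weight.}

Theorem 2 will follow from an estimate at finite $N$.

\medskip\noindent{\bf Proposition.} {\it There are absolute constants $c_0,\kappa\in(0,1]$ with the following property. Let $v\neq0$ be a vector and $\gamma=\min(1,e)\min(1,|v|)$. Let $D$ be a closed disc of momenta of radius $\Delta$, with $1/N\le\Delta\le1$. Let $\epsilon\in C^1(D)$ satisfy $|\nabla\epsilon-v|\le c_0\gamma$. Then, for all $\nu>0$,}
\begin{equation}
\mu\{p\in D,\ |\omega-\epsilon(p)|\le\nu\}\le C\Delta^2\Big(\frac{\nu+1/N}{\Delta}\Big)^{\kappa\gamma^2}.\label{prop}
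\end{equation}

The idea is as follows. In a state close to the branch $\epsilon(p)$, slowly varying observables are stationary along the velocity $v$. The Coulomb field created by $\psi^\dagger$ is not. Each octave of distance detects this mismatch, and reduces the overlap of the two states by a fixed factor.

{\it Slow operators.} Fix a ground state $\Omega$ and write $K=(H,P)$. For $y=(s,x)$, with $x$ a lattice vector, let $u_y=e^{i(Hs-P\cdot x)}$ and $X(y)=u_yXu_y^\dagger$. We call $X$ {\it slow at scale} $R\ge2$ if
\begin{equation}
\|X\|\le C,\qquad \|{\rm ad}_T^{\,5}X\|\le CR^{-5},
\end{equation}
for $T=H$ and for the two elementary translations $T=e^{-iP\cdot a_i}$. Translates of slow operators are slow.

Fix a smooth function $0\le w\le1$, supported in the unit ball of $\mathbb R^3$ and equal to one on the ball of radius $\frac12$. For a family of operators $X_x$, define the average
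\begin{equation}
\{X_x\}_R=R^{-3}\sum_x\int ds\ w(s/R,x/R)\,X_x(s,x).
\end{equation}
Its total weight lies between $c$ and $C$. It is slow if $\|\partial_x^mX_x\|\le CR^{-m}$ for $m\le5$. Indeed, each commutator becomes a derivative in $s$, or a finite difference in $x$, of $wX_x$.

\medskip\noindent{\bf Lemma 1.} {\it If $X$ is slow at scale $R$, and $F$ is bounded with Lipschitz constant $\ell$, then $\|[F(K),X]\|\le C\ell/R$.}

\noindent{\it Proof.} Divide the spectrum of $K$ into cells with sides between $1/R$ and $2/R$, in the coordinates $(\omega,p\cdot a_1,p\cdot a_2)$. Label the cells by integer triples $n$, the last two entries being cyclic. Let $X_{nn'}$ denote the blocks of $X$.

On the cell $n$, each of the three operators $T$ is within $1/R$ of a number $z_n$. Hence, for any $X$,
\begin{equation}
\|({\rm ad}_TX)_{nn'}\|\ge(|z_n-z_{n'}|-2/R)\,\|X_{nn'}\| .
\end{equation}
For one of the three choices of $T$ we have $|z_n-z_{n'}|\ge c|n-n'|/R$. Five applications give $\|X_{nn'}\|\le C(1+|n-n'|)^{-5}$.

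Now replace $F$ by a function that is constant on each cell. This changes $F$ by at most $C\ell/R$. The blocks of the commutator are then bounded by $C(\ell/R)(1+|n-n'|)^{-4}$. This is summable in three dimensions, and Schur's test completes the proof. $\square$

\medskip
For a closed set $\Sigma$ of energies and momenta, let $\rho=\min(1,{\rm dist}(K,\Sigma))$.

\medskip\noindent{\bf Lemma 2.} {\it Let $X$ be slow at scale $R$, and let $|y|\le3R$. Suppose that the function $u_y$, restricted to $\Sigma$, has Lipschitz constant $\ell\le3R$. Then, for every unit vector $\chi$,}
\begin{equation}
|\langle\chi,(X(y)-X)\chi\rangle|\le C\big(\ell/R+R\|\rho\chi\|\big).
\end{equation}

\noindent{\it Proof.} Extend the real and imaginary parts of $u_y|_\Sigma$ to the whole space. This gives a function $\tilde u$ with $|\tilde u|\le2$ and Lipschitz constant at most $2\ell$. The function $u_y$ has Lipschitz constant at most $CR$ everywhere, so $|u_y-\tilde u|\le CR\rho$. The matrix element equals $\langle u_y^\dagger\chi,[X,u_y^\dagger]\chi\rangle$. Replacing $u_y$ by $\tilde u$ inside the commutator costs at most $CR\|\rho\chi\|$. Lemma 1 bounds what remains. $\square$

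\medskip\noindent{\bf Lemma 3.} {\it Let $R_j=2^jR_0$, and let $X_j$ be Hermitian and slow at scale $R_j$, for $1\le j\le n$. Let $\delta>0$ be smaller than a suitable absolute constant. Suppose that $R_n\|\rho\chi_n\|\le\delta\|\chi_n\|$, and define $\chi_{j-1}=e^{\delta X_j}\chi_j$. Then}
\begin{equation}
R_j\|\rho\chi_j\|\le C\delta\|\chi_j\|,\qquad
\|\chi_{j-1}\|\le\|\chi_j\|\exp\big(\delta\langle X_j\rangle+C\delta^2\big),
\end{equation}
{\it where $\langle X_j\rangle$ is the normalized expectation value in $\chi_j$.}

\noindent{\it Proof.} Choose $\delta$ so small that $e^{2\delta\|X_j\|}\le3/2$. By Lemma 1, $\|[\rho,e^{\delta X_j}]\|\le C\delta/R_j$. The ratios $m_j=R_j\|\rho\chi_j\|/\|\chi_j\|$ therefore satisfy $m_{j-1}\le\frac34(m_j+C\delta)$. This gives the first bound. The second follows from $e^{2\delta X_j}\le1+2\delta X_j+C\delta^2$. $\square$

\medskip
{\it The field at scale $R$.} Let $C/\gamma\le R\le cN$. Put $s_*=R/\max(1,|v|)$, let $x_*$ be a lattice vector nearest to $vs_*$, and write $y_*=(s_*,x_*)$. Note that $|x_*-vs_*|\le1$.

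\medskip\noindent{\bf Lemma 4.} {\it There are an observable $Y=E(f)$ and a function $\theta$ on the plane such that:

(a) $Y(s,x)\psi_r^\dagger=\psi_r^\dagger\,(Y(s,x)+\theta(x-r))$ for $|s|\le2R$;

(b) for $|x|\le4R$ we have $|\theta|\le1$ and $|\partial^m\theta|\le CR^{-m}$, $m\le5$; for $|x|\le R$ we have $\theta(x+x_*)-\theta(x)\ge c\gamma$;

(c) $(1+Y^2)^{-1}\ge(3-RH)/4$.}

\noindent{\it Proof.} Fix a smooth radial function $\phi\ge0$, of unit integral and supported in the unit ball. Let $y_\pm=-4R\hat v\pm4R\hat z$ and $\zeta=\zeta_0/\max(1,e)$, where $\zeta_0$ is a small absolute constant. Take
\begin{equation}
f(y)=\frac\zeta R\,\hat z\,\Big[\phi\Big(\frac{y-y_+}R\Big)-\phi\Big(\frac{y-y_-}R\Big)\Big],
\qquad\theta(x)=\langle f(\cdot-x),\cE_0\rangle .
\end{equation}

(a) Under $H-H_t$, the operator $E(f)$ evolves into $E(f_s)+B(g_s)$. Here $\partial_sf_s=-\curl g_s$, $\partial_sg_s=\curl f_s$, $f_0=f$ and $g_0=0$. The longitudinal part of $f_s$ is constant in time, so the $\theta_r$ are too. The support spreads with unit speed, and $f_s$ remains admissible for $|s|\le2R$.

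By (\ref{gauss}), the exponentials of $E(f_s)+B(g_s)$ commute with the bounded operator $H_t$ throughout this interval. Duhamel's formula then shows that the evolution under $H$ is the same. Since $B$ commutes with $\psi_r^\dagger$, (a) follows from (\ref{gauss}).

(b) The components of $\cE_0$ are harmonic outside the source. In infinite space the mean value property gives
\begin{equation}
\theta(x)=\frac{2\zeta e}{\pi}\big(16+|x/R-4\hat v|^2\big)^{-3/2}.
\end{equation}
For $|x|\le2R$, its derivative along $\hat v$ is at least $c\zeta e/R$. In the periodic box, the Coulomb potential differs near the origin by $1/N$ times a fixed smooth function of $y/N$. This changes $\theta$, and its derivatives with respect to $x/R$, by $O(\zeta eR^2/N^2)$. Rounding $vs_*$ to $x_*$ costs $O(\zeta e/R)$. Since $|v|s_*=R\min(1,|v|)$, (b) follows for $C/\gamma\le R\le cN$.

(c) The operator $e^{iaY}$ shifts $B$ by $a\curl f$, up to a sign, and commutes with the other terms of $H$. Let $j_\pm=(\cos\frac{aY}2\pm\sin\frac{aY}2)/\sqrt2$. As quadratic forms,
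\begin{equation}
j_+Hj_++j_-Hj_-=H+\tfrac18a^2\|\curl f\|^2 .
\end{equation}
Apply (\ref{stab}) to the two terms on the left, with multipliers $a'$ and $-a'$. Since $j_+^2-j_-^2=\sin aY$, the left side is at least $a'Y\sin aY-\frac12a'^2\|f\|^2$. Averaging over $a>0$ with weight $e^{-a}$ gives
\begin{equation}
a'\,\frac{Y^2}{1+Y^2}\le H+\tfrac14\|\curl f\|^2+\tfrac12a'^2\|f\|^2 .
\end{equation}
We have $\|f\|^2\le C\zeta_0^2R$ and $\|\curl f\|^2\le C\zeta_0^2/R$. With $a'=1/(\zeta_0R)$ we obtain $Y^2/(1+Y^2)\le\zeta_0RH+C\zeta_0$. This is (c) for small $\zeta_0$. $\square$

\medskip
{\it One step of the flow.} We define
\begin{equation}
M=\{\arctan Y\}_R,\quad M'=\{\arctan(Y+\theta(x))\}_R,\quad M''=\{\arctan(Y+\theta(x+x_*))\}_R,
\end{equation}
and
\begin{equation}
X=M(y_*)-M,\qquad X'=M''(y_*)-M' .
\end{equation}
All of these are Hermitian and slow at scale $R$.

Let $h$ be a normalized orbital supported in $|r|\le L\le R$. By Lemma 4(a,b), and because $\|\psi^\dagger(h')\|=\|h'\|$ for every $h'$,
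\begin{equation}
\|e^{iaY(s,x)}\psi^\dagger(h)-\psi^\dagger(h)e^{ia(Y(s,x)+\theta(x))}\|\le C|a|L/R
\end{equation}
at all the points $(s,x)$ that occur in $X$. We insert this in $\arctan Y=\int_0^\infty e^{-a}\sin(aY)\,da/a$, and find $\|X\psi^\dagger(h)-\psi^\dagger(h)X'\|\le CL/R$. Duhamel's formula then gives, for $0<\delta\le1$,
\begin{equation}
\|e^{-\delta X}\psi^\dagger(h)-\psi^\dagger(h)e^{-\delta X'}\|\le CL/R .\label{inter}
\end{equation}

Next we estimate $X'$ near the ground state. Let $\rho_0$ be the function $\rho$ for $\Sigma=\{0\}$. We claim that, for a unit vector $\chi$ with $R\|\rho_0\chi\|\le1/12$,
\begin{equation}
\langle\chi,X'\chi\rangle\ge c_1\gamma-CR\|\rho_0\chi\| .\label{drift}
\end{equation}
Write $X'=[M'(y_*)-M']+(M''-M')(y_*)$. Lemma 2, with $\ell=0$, bounds the contribution of the bracket by $CR\|\rho_0\chi\|$.

For $|a|\le1$ we have $1+(Y+a)^2\le3(1+Y^2)$. Lemma 4(b) therefore gives
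\begin{equation}
M''-M'\ge c\gamma\,\{(1+Y^2)^{-1}\}_R .
\end{equation}
By Lemma 4(c), every translate of $(1+Y^2)^{-1}$ is at least $\frac12$ on the subspace $H\le1/R$. The component of $\chi$ outside this subspace has norm at most $R\|\rho_0\chi\|$. Each translate thus has expectation value at least $\frac12-3R\|\rho_0\chi\|\ge\frac14$. This proves (\ref{drift}).

{\it Proof of the Proposition.} Set $\delta=c_0\gamma$. Take the wave packet (\ref{h}) centered on $D$, so that $L=1/\Delta$. Let $R_0=CL/\delta$ and $R_j=2^jR_0$. Let $n$ be the largest integer with $R_n\le\min(\delta/\nu,cN)$. Then
\begin{equation}
2^{-n}\le CL(\nu+1/N)/\delta^2 .\label{n}
\end{equation}
Suppose first that $n<1$. Each allowed momentum carries weight at most $2/N^2$, so the left side of (\ref{prop}) is at most $C\Delta^2$. This suffices, by (\ref{n}) and the boundedness of $\delta^{-2\kappa\gamma^2}$. From now on $n\ge1$.

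Let $X_j$ and $X_j'$ be the operators above at scale $R_j$. Let $\Phi$ be the spectral projection of $\psi^\dagger(h)\Omega$ on the set appearing in (\ref{prop}). Then
\begin{equation}
\|\Phi\|^2=\big\langle e^{\delta X_1}\cdots e^{\delta X_n}\Phi,\
e^{-\delta X_1}\cdots e^{-\delta X_n}\psi^\dagger(h)\Omega\big\rangle .\label{split}
\end{equation}

For the left vector, take $\Sigma$ to be the graph of $\epsilon$ over $D$. We have $\|\rho\Phi\|\le\nu\|\Phi\|$, so Lemma 3 applies. On $\Sigma$, the phase of $u_{y_*}$ is $\epsilon(p)s_*-p\cdot x_*$. Its gradient is at most $\delta R_j+1\le2\delta R_j$. Lemma 2 therefore gives $|\langle X_j\rangle|\le C\delta$ at every step. The left vector has norm at most $e^{C_2\delta^2n}\|\Phi\|$.

For the right vector, put $\chi_n=\Omega$ and $\chi_{j-1}=e^{-\delta X_j'}\chi_j$. Lemma 3 with $\Sigma=\{0\}$, together with (\ref{drift}), gives
\begin{equation}
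\|\chi_{j-1}\|\le e^{-c_1\gamma\delta+C_2\delta^2}\|\chi_j\| .
\end{equation}
The constants $c_1$ and $C_2$ do not depend on $c_0$, provided that it is small enough. We also require $c_0\le c_1/4C_2$. Then $\|\chi_j\|\le e^{-3C_2\delta^2(n-j)}$.

Now move $\psi^\dagger(h)$ to the left, one factor at a time, using (\ref{inter}). The norm of the right vector is at most
\begin{equation}
\|\chi_0\|+\sum_{j=1}^ne^{C\delta j}\,\frac{CL}{R_j}\,\|\chi_j\|\le Ce^{-3C_2\delta^2n}.
\end{equation}
In the last step we used $L/R_j\le2^{-j}$, and took $c_0$ so small that $e^{C\delta+3C_2\delta^2}\le3/2$.

Equation (\ref{split}) now yields
\begin{equation}
\|\Phi\|^2\le Ce^{-4C_2\delta^2n}=C\,2^{-\kappa\gamma^2n},\qquad\kappa=4C_2c_0^2/\log2 .
\end{equation}
We may assume $\kappa\le1$. Insert (\ref{n}), in which $\delta^{-2\kappa\gamma^2}$ is bounded, and use (\ref{h}). Adding the two sublattices and averaging over $\Omega$ gives (\ref{prop}). $\square$

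\medskip
{\it Proof of Theorem 2.} Consider first the cone. Cover the annulus $\frac12\le|k|\le1$ by finitely many discs. Take them so small that in each one $\nabla\epsilon$ stays within $c_0\gamma$ of its value at the center. Their number depends only on $e$ and $v$. By homogeneity, the same cover serves after any rescaling.

The annulus of outer radius $2^{-j}\lambda$ therefore contributes at most $C_{e,v}4^{-j}[2^j(\eta+1/N\lambda)]^b$ to $Z$. We stop when the discs shrink to radius $1/N$. The remaining momenta carry weight at most $C_{e,v}/N^2$. Since $b\le1$, the sum over $j$ converges, and
\begin{equation}
Z(\lambda,\eta)\le C_{e,v}\Big(\eta+\frac1{N\lambda}\Big)^b\qquad(N\lambda\ge1).\label{finite}
\end{equation}
The set that defines $Z$ is open, so the bound passes to any limit of the measures. This proves (\ref{thm2}).

For a general homogeneous $\epsilon$, fix $\eta_0>0$. By (\ref{gap}), the momenta with $|\epsilon(k)|<\eta_0\lambda$ contribute at most $Ce^{C\alpha}(\eta_0+\eta)^{\alpha/\pi}$. The other momenta form a rescaled copy of a compact set. On it, Euler's identity $k\cdot\nabla\epsilon=\epsilon$ gives $|\nabla\epsilon|\ge\eta_0$. We cover this set by finitely many discs as before. By the Proposition, its contribution tends to zero with $\eta$, uniformly in $\lambda$. Letting $\eta\to0$ and then $\eta_0\to0$ completes the proof. $\square$

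\section{Application to fullerene molecules.}

Several points limit the use of these results in actual molecules.

\medskip
-- {\it Finite size.} Equation (\ref{finite}) holds on a closed periodic sheet of $N\times N$ cells. The weight of levels within $1/N$ of a cone, averaged over $|k|<\lambda$, is bounded by a constant times $(N\lambda)^{-b}$. This is a rigorous analogue of the suppression by a power of the size proposed in \cite{GGV93}. A cage as small as C$_{60}$ leaves no range of scales in which it could operate.

-- {\it Pentagons and doping.} Both spoil the positivity used in Section III, so the theorems do not cover C$_{60}$ or its alkali compounds. Theorem 1 does not use translation invariance. It holds for any half filled planar bipartite network with real hoppings, including flakes and sheets with vacancies. The Proposition uses half filling only through the stability bound (\ref{stab}).

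-- {\it Size of the exponents.} Our exponents are governed by $e^2/\hbar c$, and $\alpha/\pi\approx0.0023$. The exponent $b$ has the same order, $e^2v^2$, as the Bloch--Nordsieck exponent of a slow charge \cite{BN}. We have not optimized $\kappa$, and it is small. The estimate of an exponent of order one in \cite{GGV93} is based on $e^2/ta$, and is neither confirmed nor excluded here.

-- {\it What is not proved.} Since $|S|\le1$, Theorem 1 gives $g\ge\alpha/\pi-2$. Thus $g>0$ for $\alpha>2\pi$. At smaller $\alpha$ we prove that $g$ and $\xi$ cannot both vanish, but not that $g>0$ separately. The perturbative value $\xi=16\alpha/3\pi+O(\alpha^2)$ of \cite{GMP} is consistent with (\ref{exp}). Theorem 2 bounds the coherent weight, and does not determine the incoherent background. Both theorems concern the electron dressed with its Coulomb field. We have not addressed the growth of the Fermi velocity.

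\medskip
For the extended neutral sheet, two conclusions no longer depend on perturbation theory or on a covariant gauge parameter.

\medskip
-- {\it Free Dirac scaling is impossible at any nonzero charge.} The electron and spin exponents must together depart from their free values by at least the explicit amount in (\ref{exp}).

-- {\it There is no coherent quasiparticle at the Fermi points.} The weight in a window of relative width $\eta$ around a Dirac cone vanishes at least as a power of $\eta$. This holds at every distance from the Fermi point, and however strongly the sheet screens.

\end{document}
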